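# Line Shape of the Avalanche Loss Peak at an Atom-Dimer Efimov Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo simulations have led to the conclusion that secondary collisions after 3-body recombination cannot produce a narrow loss feature at an atom-dimer Efimov resonance. We treat the same model analytically and show that they can. At the resonance, the mean free path of the slowing dimer shrinks so quickly that the dimer can stop inside the cloud. If the cloud is thin enough for atom-atom cascades to die out, this produces a peak with height proportional to $\Lambda$ and width proportional to $\Lambda^{-1/4}$ at large $\Lambda=-\ln(E_{\rm trap}/E_d+\eta_*^2)$. We derive its exact limiting line shape. We also prove two bounds at finite trap depth. One limits the sharpness of resonant structure at any density. The other limits the number of atoms lost for any S-wave atom-dimer amplitude. It allows fewer than 4.7 lost atoms per recombination event for the parameters of the $^{39}$K condensate and the $^7$Li thermal gas in which narrow peaks were reported.

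---

Identical bosons whose scattering length $a$ greatly exceeds the range of their interactions have universal few-body properties [1]. For $a>0$ there is a *shallow dimer* with binding energy $E_d=\hbar^2/ma^2$, and there is a sequence of *Efimov trimers* [2]. A trimer reaches the atom-dimer threshold at a scattering length $a_*$ called an *atom-dimer resonance*. Its decay into an atom and a deeply bound dimer is described by a dimensionless parameter $\eta_*$.

Narrow loss peaks near $a_*$ have been reported in gases of $^{39}$K [3] and $^7$Li [4,5] that were prepared without dimers. Zaccanti et al. attributed their peaks to an *avalanche mechanism* [3], building on work on collisionally opaque condensates [6]. In this mechanism, the dimer from a 3-body recombination event scatters resonantly on its way out of the cloud and knocks additional atoms out of the trap. Machtey et al. developed a related model [7].

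Langmack, Smith, and Braaten simulated the avalanche with energy-dependent cross sections, a realistic density profile, and rescattering of the atoms [8,9]. They found only a broad enhancement above $a_*$, and they concluded that the mechanism cannot produce a narrow feature. They later proposed a different mechanism for condensates [10]. Searches in a K-Rb mixture [11] and in Cs [12] found no avalanche peak. The theoretical conclusion, however, rests on simulations at selected parameters with zero-range cross sections.

In this paper, we analyze the model of Refs. [8,9] without simulation. We show that it contains an arbitrarily high and arbitrarily narrow peak at $a_*$, whose line shape is given in Eq. (12). The peak sharpens only logarithmically, which reconciles it with the simulations. We then bound the slope of the loss at any density in Eq. (18), and we bound its size without using 3-body universality in Eq. (22).

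In the model, a recombination event occurs in a cloud of stationary atoms with density $n(\mathbf r)$, at a point distributed as $n^3$. It emits an atom with energy $2E_d/3$ and a dimer with energy $E_1=E_d/3$, back to back in a random direction. Particles move in straight lines between collisions, and elastic scattering is isotropic in the center-of-mass frame. The losses are determined by the trap depth $E_{\rm trap}$, which we take to be less than $E_1/2$. (a) An atom is lost if it leaves the cloud with energy above $E_{\rm trap}$. (b) A dimer that leaves with energy above $2E_{\rm trap}$ counts as 2 lost atoms. (c) Any other dimer ends in an inelastic collision and counts as 3. The loss rate constant is $L_3=\langle N_{\rm lost}\rangle\alpha_{\rm shallow}+3\alpha_{\rm deep}$. The event rate constants $\alpha$ are smooth near $a_*$, and $\alpha_{\rm shallow}$ is nonzero there.

The atom-atom cross section is at most $8\pi a^2$, and it approaches that value at low energy. Atom-dimer scattering at center-of-mass wavenumber $k$ is described by $K=k\cot\delta_{AD}$, with $\kappa=-{\rm Im}\,K\ge0$. The inverse $\lambda$ of the total cross section and the probability $q$ that a collision is inelastic are

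$$\lambda=\frac{k\,|K-ik|^2}{4\pi(k+\kappa)},\qquad q=\frac{\kappa}{k+\kappa}.\tag{1}$$

It follows that

$$k^2\le4\pi\lambda\le|K-ik|^2.\tag{2}$$

In the zero-range limit, Efimov's radial law gives [1]

$$aK=c_1+c_2\cot(\theta+\phi+i\eta_*),\qquad\theta=s_0\ln(a/a_*),\tag{3}$$

where $s_0\approx1.006$ and $c_1$, $c_2>0$, and $\phi$ are smooth real functions of $k^2a^2$. We need only wavenumbers up to that of the first collision, $k_1=2/(3\sqrt3\,a)$. In this range, the parametrization in Ref. [1] puts $\phi$ between 0.8 and 1. We work in a window $|\theta|\le\theta_0\le\frac12$, where $K$ has no pole. At $k=\eta_*=0$, its only zero in the window is $\theta=0$. For small $\eta_*$,

$$aK=-\theta/b+O(\theta^2+\eta_*+k^2a^2),\qquad c\,\eta_*\le a\kappa\le C\eta_*,\tag{4}$$

with $b\approx2.15$. Here and below, $c$ and $C$ denote positive constants independent of $\theta$, $\eta_*$, and $E_{\rm trap}$.

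An elastic collision multiplies the energy of the dimer by a factor $y$ that is uniform on $[\frac19,1]$. It deflects the dimer through an angle $\chi$ with $\cos\chi=(1+3y)/(4\sqrt y)$. Writing $\mathbb E$ for the average over this kinematics, we have

$$\xi\equiv\mathbb E[-\ln y]=1-\tfrac18\ln9\approx0.725,\qquad\mathbb E[\cos\chi]=\tfrac{11}{12}.\tag{5}$$

As in the theory of neutron moderation [13], $\xi$ is the mean logarithmic energy loss. The factors $y_j$ are independent and can be drawn in advance. The energy on the $j$th flight is $E_j=E_1y_1\cdots y_{j-1}$, and it determines $k_j=k_1(E_j/E_1)^{1/2}$, $\kappa_j$, $\lambda_j$, and $q_j$.

We take $n$ to be bounded and integrable, continuous and positive inside a convex region (possibly all of space), and zero outside. Its largest column density along any line is $\mathcal C<\infty$. We hold $n$ fixed as $a$ varies. The dilation of a Thomas-Fermi profile with $a$ is equivalent to multiplying all cross sections by a continuous factor equal to 1 at $a_*$, which does not affect the arguments.

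Let $Y$ be the largest mean loss from the cascade started by one atom. An atom collides before leaving with probability at most $p=1-e^{-\tau_A}$, where $\tau_A=8\pi a^2\mathcal C$. Each collision adds one atom, so

$$Y\le Y_0\equiv1+\sum_{l\ge1}2^{l-1}p^l=\frac1{2-e^{\tau_A}}\qquad\text{if }\tau_A<\ln2.\tag{6}$$

In deriving the line shape, we assume $\tau_A<\ln 2$ throughout the window.

We now describe the motion of the dimer. We treat every collision as elastic and restore inelasticity later through the weight $W_j=\prod_{i\le j}(1-q_i)$. Given the $y$'s, let $nf_j(\mathbf r,\Omega)$ be the probability density for the position of the $j$th collision and the incoming direction $\Omega$. The initial condition is $f_0=n^2/\int n^3d^3r$. We use the inner product $(f,g)=\int nfg\,d^3r\,d\Omega/4\pi$ and denote the angular average by $P$. Then

$$f_j=T_{\lambda_j}R_{j-1}f_{j-1},\qquad T_\lambda=(1+\lambda B)^{-1},\qquad B=n^{-1}\Omega\cdot\nabla.\tag{7}$$

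The operator $R_j$ averages over deflections through $\chi_j$, and $R_0=1$.

On each straight line, $B$ is the derivative with respect to column density, on an interval of length at most $\mathcal C$. Its domain consists of functions with square-integrable derivative that vanish at the upstream end. Thus $B$ is closed, $(f,Bf)\ge0$, and Wirtinger's inequality gives $\|Bf\|\ge(\pi/2\mathcal C)\|f\|$. Expanding $\|(1+\lambda B)f\|^2$ and using $\lambda\partial_\lambda T_\lambda=-T_\lambda(1-T_\lambda)$, we obtain

$$\|T_\lambda\|\le\Big(1+\frac{\pi^2\lambda^2}{4\mathcal C^2}\Big)^{-1/2},\qquad\|1-T_\lambda\|\le1,\qquad\|T_\lambda-T_{\lambda'}\|\le\Big|\ln\frac{\lambda}{\lambda'}\Big|.\tag{8}$$

The eigenvalues of $R_j$ are the Legendre polynomials $P_L(\cos\chi_j)$. For $L\ge1$, their mean squares are less than 1 and tend to 0, so they are all at most $1-\gamma$ for some $\gamma>0$. Since $y_j$ is independent of $f_j$, each step lowers $\mathbb E\|f_j\|^2$ by at least $\gamma\,\mathbb E\|(1-P)f_j\|^2$. Hence

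$$\|f_j\|\le\|f_0\|,\qquad\sum_j\mathbb E\|(1-P)f_j\|^2\le\|f_0\|^2/\gamma.\tag{9}$$

The line shape is built from three objects, none of which depends on $\theta$, $\eta_*$, or $E_{\rm trap}$. The first is a diffusion operator $H$. Let $V$ be the set of isotropic functions in the domain of $B$. It is dense among isotropic functions. Reversing $\Omega$ shows that $w\in V$ vanishes at both ends of almost every line, so $(w,Bf)=-(Bw,f)$. The closed quadratic form $12\|Bw\|^2$ on $V$ defines

$$H=-\frac4n\,\nabla\cdot\frac1n\nabla\ \ge\ \frac{12\pi^2}{\mathcal C^2},\tag{10}$$

with an absorbing boundary condition. The lower bound is Wirtinger's inequality with both ends fixed.

The second object is the distribution of points where the dimer stops. For $w\in V$, the function $Bw$ is odd in $\Omega$, so Eq. (7) gives $(w,f_j-f_{j-1})=\lambda_j(Bw,(1-P)f_j)$. Equations (2) and (4), together with $\mathbb E\,y^2<\frac12$, give $\mathbb E\lambda_j^2\le C(\theta^4+\eta_*^4+2^{-j})$. Let $\bar f_j=\mathbb Ef_j$. The Cauchy-Schwarz inequality and Eq. (9) then imply, for $i<j$,

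$$|(w,\bar f_j-\bar f_i)|\le C\|Bw\|\big[2^{-i}+j(\theta^4+\eta_*^4)\big]^{1/2}.\tag{11}$$

At $\theta=\eta_*=0$, the bounded sequence $P\bar f_j$ therefore has a weak limit $f_\infty\ge0$. For fixed $i$, $\bar f_i$ is continuous in $\theta$ and $\eta_*$ by Eq. (8). Thus Eq. (11) also shows that $P\bar f_j\to f_\infty$ weakly whenever $j\to\infty$ with $j(\theta^4+\eta_*^4)\to0$.

The number $p_\infty=(1,f_\infty)$ is the probability that the dimer never leaves the cloud when $\theta=\eta_*=0$. It is strictly positive. To see this, note that flight $j$ traverses a column density $\lambda_ju_j$, where the $u_j$ are independent unit exponential variables. The sum $\sum_j\lambda_ju_j$ has finite mean. For any $\delta>0$, its tail beyond some index $i$ is therefore below $\delta/2$ with probability at least $\frac12$. The first $i$ terms also sum to less than $\delta/2$ if $u_1,\dots,u_i$ are small enough, which is an independent event of positive probability. For small $\delta$, a dimer created well inside the cloud then cannot reach the edge.

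The third object is the mean final number $A(\mathbf r)$ of atoms in the cascade of one atom launched isotropically from $\mathbf r$, with constant cross section $8\pi a_*^2$ and no energy cutoff. It satisfies $1\le A\le Y_0$.

We can now state the line shape. Let $\Lambda=-\ln(E_{\rm trap}/E_d+\eta_*^2)$, with $E_d$ evaluated at $a_*$, and let $J=\Lambda/\xi$. As $\Lambda\to\infty$,

$$\langle N_{\rm lost}\rangle=J\,[F(z)+o(1)],\qquad z=\frac{J\,\theta^4}{(4\pi b^2a_*^2)^2},\qquad F(z)=\Big(A,\frac{1-e^{-zH}}{zH}f_\infty\Big).\tag{12}$$

The error is uniform over the window and over the relative size of $\eta_*^2$ and $E_{\rm trap}/E_d$. The function $F$ is continuous, $F(0)\ge p_\infty>0$, and $F(z)\le C/z$ by Eq. (10). To prove Eq. (12) with this uniformity, it suffices to consider sequences of parameters along which $\Lambda\to\infty$ and $z$ has a limit $z_0\in[0,\infty]$.

We first identify the collisions that matter. The cascade of the recombination atom and the dimer itself contribute at most $Y+3$. Therefore

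$$\langle N_{\rm lost}\rangle=O(1)+\sum_{j\ge1}\mathbb E\big[W_j\,(A_j,f_j)\big],\tag{13}$$

where $A_j(\mathbf r,\Omega)\le Y$ is the mean loss caused by the $j$th recoil atom. It vanishes if $E_j<E_{\rm trap}$. Also $W_j\le k_j/\kappa_j$, and one of $\eta_*^2$ and $E_{\rm trap}/E_d$ is at least $e^{-\Lambda}/2$. The quantity in brackets is thus at most $Y\min(1,Ce^{\Lambda/2}k_j/k_1)$. By Wald's identity [14], the mean number of $j$ for which this minimum equals 1 is $J+O(1)$. The later terms decrease geometrically in the mean, so the sum of all the minima has mean $J+O(1)$.

Fix a small $\epsilon>0$ and let $j_0=\lceil J^{1/4}\rceil$. Call a sequence of energies *typical* if $|\ln(E_j/E_1)+\xi j|\le\epsilon\xi j$ for all $j\ge j_0$. By the strong law of large numbers, this has probability tending to 1. For a typical sequence and $j_0<j\le(1-\epsilon)J$,

$$e^{-(1-\epsilon^2)\Lambda}\le E_j/E_1\le e^{-(1-\epsilon)\xi j_0}.$$

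In this range, $k_ja$, $\kappa_j/k_j$, $E_{\rm trap}/E_j$, and $\eta_*$ are all smaller than any power of $1/J$, and $W_j\to1$. These terms account for $(1-\epsilon)J-o(J)$ of the mean sum of minima. All other terms in Eq. (13) consequently contribute at most $Y\epsilon J+o(J)$.

Suppose $z_0=\infty$. Then $|\theta|\gg J^{-1/4}$, so $\lambda_j\ge c\,\theta^2$ in the typical range. Equation (8) bounds the sum of $\|f_j\|$ over that range by $C/\theta^4=o(J)$. Since $\epsilon$ is arbitrary, Eq. (12) follows in this case.

If $z_0$ is finite, then $a\to a_*$. In the typical range, each generation of the recoil cascade converges to that with cross section $8\pi a_*^2$ and no cutoff. The series in Eq. (6) dominates these generations, so $A_j$ converges in norm. The angular average of the limit is $A$. By Eq. (9), its anisotropic part contributes only $O(J^{1/2})$ to the sum. Equation (13) becomes

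$$\langle N_{\rm lost}\rangle=\sum_{j_0<j\le(1-\epsilon)J}(A,\bar f_j)+O(\epsilon J)+o(J).\tag{14}$$

If $z_0=0$, Eq. (11) shows that the terms tend uniformly to $(A,f_\infty)=F(0)$, which again gives Eq. (12).

The remaining case is $0<z_0<\infty$. Let $\lambda$ now denote $K^2/4\pi$ at $k=\eta_*=0$, so that $J\lambda^2\to z_0$ by Eq. (4). In the typical range, $\ln(\lambda_j/\lambda)=o(1/J)$. By Eq. (8), we can therefore replace $\bar f_{j_0+l}$ in Eq. (14) by $(T_\lambda\bar R)^l\bar f_{j_0}$, where $\bar R=\mathbb ER_j$. Since $j_0\theta^4\to0$, the initial value $P\bar f_{j_0}$ tends weakly to $f_\infty$.

We take the diffusion limit by the weak-compactness method of linear transport theory (see, e.g., Ref. [15]). For $s>0$, set $\zeta=e^{-s\lambda^2}$ and $G=\lambda^2\sum_{l\ge1}(\zeta T_\lambda\bar R)^l\bar f_{j_0}$. Then $\|G\|\le\|f_0\|/s$ and

$$(1-\zeta\bar R)G+\lambda BG=\lambda^2\zeta\bar R\bar f_{j_0}.\tag{15}$$

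Take the inner product with $G$. Since $(G,BG)\ge0$ and $\|\bar R(1-P)\|\le\sqrt{1-\gamma}$, the function $(1-P)G/\lambda$ is bounded in norm. Along a subsequence it has a weak limit $\psi$, and $G$ has an isotropic weak limit $\varphi$.

Dividing Eq. (15) by $\lambda$ shows that $BG\to-(1-\bar R)\psi$ weakly. The graph of $B$ is weakly closed, so $\varphi\in V$ and $B\varphi=-(1-\bar R)\psi$. The left side is linear in $\Omega$, so Eq. (5) gives $\psi=-12B\varphi$. Taking the inner product of Eq. (15) with $w\in V$ and dividing by $\lambda^2$, we obtain in the limit

$$s\,(w,\varphi)+12\,(Bw,B\varphi)=(w,f_\infty).\tag{16}$$

The unique solution is $\varphi=(s+H)^{-1}f_\infty$, so the whole sequence converges.

The number $(A,G)$ is the Laplace transform of a positive measure with weights $\lambda^2(A,(T_\lambda\bar R)^l\bar f_{j_0})$ at the points $t=l\lambda^2$. For every $s>0$, it converges to the Laplace transform of $(A,e^{-tH}f_\infty)\,dt$. Convergence of the Laplace transforms of positive measures implies convergence of their distribution functions at continuity points [14]. The sum in Eq. (14), divided by $J$, therefore tends to

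$$\frac1{z_0}\int_0^{(1-\epsilon)z_0}(A,e^{-tH}f_\infty)\,dt.$$

Letting $\epsilon\to0$ completes the proof of Eq. (12).

Equation (12) describes a peak centered at $a_*$ whose height grows as $\Lambda$ and whose width in $\ln a$ shrinks as $\Lambda^{-1/4}$. Because the convergence is uniform, any structure on a finer scale has vanishing height relative to the peak. The width is set by the condition that the dimer remain in the cloud for all $J$ useful collisions, while diffusion carries it out after about $\theta^{-4}$ collisions. The model depends on the cloud only through its shape and $a^2\mathcal C$, so the limit can be approached with increasingly large, dilute, and cold clouds.

This peak is easy to miss in a simulation. Halving its width requires a 16-fold increase in $\Lambda$, whereas $\eta_*=0.04$, the smaller value used in Ref. [8], allows only $\Lambda<6.5$. The peak is also very weak in a thin cloud. Let $\tau_1=4\pi\mathcal C/k_1^2$. By Eq. (2), flight $j$ ends in a collision with probability at most $9^{j-1}\tau_1$. For $\tau_1<1$, this gives

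$$F(0)\le Y_0\,p_\infty\le Y_0\prod_{l\ge0}\min(1,9^l\tau_1)\le Y_0\exp\Big(-\frac{\ln^2\tau_1}{2\ln9}\Big).\tag{17}$$

We turn to bounds that require no limit. Both use the fact that a dimer produces on average at most

$$\nu=\xi^{-1}\ln(E_1/E_{\rm trap})$$

recoil atoms with energy above $E_{\rm trap}$. To prove this, consider an elastic collision at $x=E_{\rm trap}/E<1$. It produces such an atom with probability at most $1-x$. The mean decrease of $\max[0,\ln(E/E_{\rm trap})]$ is $\xi$ for $x\le\frac19$ and $\frac98(1-x)+\frac18\ln x$ otherwise. By concavity, it is at least $\xi(1-x)$. Summing over collisions proves the claim. The same bound holds given that the first collision occurs.

The first bound concerns the dependence on $\theta$ at fixed $a$, which is the only way the position of the resonance enters the loss. We drop the condition $\tau_A<\ln2$. We assume instead that $n$ is Lipschitz continuous and occupies a finite volume $\mathcal V$, as for a Thomas-Fermi condensate or a thermal cloud cut off continuously at the edge of the trap. Then, for every density, every $\eta_*$, and $|\theta|\le\frac12$,

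$$\Big|\frac{\partial\langle N_{\rm lost}\rangle}{\partial\theta}\Big|\le C_0\,\Gamma\,(1+\nu Y)(1+\nu)^{3/2}.\tag{18}$$

Here $C_0$ is a numerical constant, $Y$ is finite by energy conservation, and

$$\Gamma^2=\max\Big\{4,\ \mathcal V\,(\max f_0)\int|\nabla n|\,d^3r\ \max_{\rm lines}\int nf_0\,d\ell\Big\}.\tag{19}$$

The constant $\Gamma$ is unchanged by rescaling the density or the size of the cloud. For a spherical Thomas-Fermi profile, $\Gamma^2=945/16$.

To derive Eq. (18), we condition on the directions $\Omega_j$ of the dimer as well as its energies. Let $nh_j(\mathbf r)$ be the density of the $j$th collision point. It satisfies $h_0=f_0$ and $\lambda_j\Omega_j\cdot\nabla h_j=n(h_{j-1}-h_j)$. Integrating along a ray shows that $\max h_j$ does not increase with $j$ and that $\max h_1\le\lambda_1^{-1}\max\int nf_0\,d\ell$.

The gradient $\nabla h_j$ obeys the same equation with the additional source $(h_{j-1}-h_j)\nabla n$. Each flight therefore increases $\int n|\nabla h_j|$ by at most $(\max f_0)\int|\nabla n|$, and the initial value is at most twice that amount. For $D_j=\int n|h_j-h_{j-1}|$ and $j\ge2$, we find

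$$D_j^2\le\int n^2|h_j-h_{j-1}|\int_{\mathcal V}|h_j-h_{j-1}|\le\lambda_j\Big(\int n|\nabla h_j|\Big)\mathcal V\max h_1\le\Gamma^2(j+2)\frac{\lambda_j}{\lambda_1}.\tag{20}$$

The final bound also holds for $j=1$, since $D_j\le2$ always. By Eq. (2), $D_j\le\Gamma\sqrt{j+2}\,|K(k_j)-ik_j|/k_1$.

Now vary $\lambda_j$ and $q_j$ one flight at a time. The mean subsequent losses for escape, an inelastic collision, and an elastic collision at any point differ by at most $1+\nu Y$. They are equal if $E_j<E_{\rm trap}$. Moreover $\int n|\partial h_j/\partial\ln\lambda_j|\le D_j$, because a flight cannot increase total probability. Equation (1) gives

$$|\partial_\theta\ln\lambda|\le\frac{2|\partial_\theta K|}{|K-ik|}+q\,|\partial_\theta\ln\kappa|,\qquad|\partial_\theta q|\le q\,|\partial_\theta\ln\kappa|,$$

where the terms with $q$ are absent if $\eta_*=0$. The resonant denominator cancels against the bound on $D_j$. Using $\sum_jW_{j-1}q_j\le1$, we obtain

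$$\Big|\frac{\partial\langle N_{\rm lost}\rangle}{\partial\theta}\Big|\le(1+\nu Y)\Big[\frac{2\Gamma}{k_1}\max_k|\partial_\theta K|\ \mathbb E\sum_{j=1}^M\sqrt{j+2}+3\max_k|\partial_\theta\ln\kappa|\Big],\tag{21}$$

where $M$ is the number of $j$ with $E_j>E_{\rm trap}$. By Markov's inequality, the probability that $M>j$ is at most $(5/9)^jE_1/E_{\rm trap}$, so the mean of the sum is $O((1+\nu)^{3/2})$. Finally, Eq. (3) gives $a|\partial_\theta K|\le c_2/\sin^2(\theta+\phi)$ and $|\partial_\theta\ln\kappa|\le2|\cot(\theta+\phi)|$ for all $\eta_*$. This proves Eq. (18).

Thus the loss cannot change by a fixed fraction of its available range $1+\nu Y$ over an interval of $\theta$ much shorter than $(1+\nu)^{-3/2}$, however small $\eta_*$ is. We do not claim that this exponent is optimal.

The probabilistic models of Refs. [3,7] obtain narrow peaks at realistic parameters by using the threshold cross section for every collision. Zaccanti et al. noted that this is an overestimate [3], and Ref. [8] traced the broad line shape to the energy dependence of the first few collisions. Our second bound shows that the unitarity limit for the first collision is already a strong restriction. It does not use Eq. (3), so it allows arbitrary range corrections to the S-wave atom-dimer amplitude.

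Consider a Gaussian or Thomas-Fermi cloud in a harmonic trap with $8\pi a^2\mathcal C<\ln2$. Let $\mathcal C(\Omega)$ be the column density through its center in the direction $\Omega$. We evaluate $\tau_A$, $\tau_1$, and $Y_0$ with $\mathcal C(\Omega)$ in place of $\mathcal C$. Then

$$\langle N_{\rm lost}\rangle\le3+\frac38\int\frac{d\Omega}{4\pi}\Big[\tau_A(2Y_0-1)+\tau_1(1+\nu Y_0)\Big].\tag{22}$$

To prove this, we draw all momenta in the avalanche in advance. For both profiles, the $n^3$-weighted column density along a full line is $\frac34\mathcal C(\Omega)$, and on average half of it lies ahead of the particle. The recombination atom and dimer therefore collide with probabilities at most $\frac38\tau_A$ and $\frac38\tau_1$. We bound the collision probability by 1 on later flights of the dimer and by $p(\Omega)=1-e^{-\tau_A}$ on later flights of atoms.

The probability that a given collision occurs is then bounded by a product of increasing nonnegative functions of the $\mathcal C(\Omega_i)$ along its ancestry. Given the energies, each $\Omega_i$ is isotropic. The mean of such a product is largest when all the directions coincide [16], as one sees by writing each factor as an integral of step functions. We can now sum the generations as in Eq. (6). The recombination atom adds at most $\frac38\tau_A/(1-2p)=\frac38\tau_A(2Y_0-1)$ to the integrand. A dimer that collides adds at most one atom through its own fate and $\nu Y_0$ through recoils. This gives Eq. (22).

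We apply Eq. (22) with the cloud parameters in Table I of Ref. [9]. The $^7$Li thermal gas has $3.5\times10^4$ atoms at $1.4\ \mu$K, trap frequencies $(1300,1300,190)$ Hz, and $E_{\rm trap}=7\ \mu$K. The narrow peak was observed near $200\,a_0$ [5]. There $\nu=4.66$, $\tau_1=\frac{27}8\tau_A$, and $\tau_A=0.0922\,v$, where $v=(1-0.97864\,\Omega_z^2)^{-1/2}$. Thus $\tau_A\le0.631$.

The Taylor coefficients of $Y_0$ are positive, so checking the endpoint gives $Y_0\le1+\tau_A+\frac32\tau_A^2+25\tau_A^3$ on this interval. The angular averages of $v$, $v^2$, $v^3$, and $v^4$ are elementary integrals, equal to 1.44, 2.64, 6.84, and 24.7. The average of $vY_0$ is then below 2.26, and Eq. (22) gives $\langle N_{\rm lost}\rangle<4.6$. For any $a_*$, any $\eta_*$, and any other S-wave atom-dimer amplitude, avalanches raise $L_3$ by less than 55% above its value for 3 lost atoms.

The $^{39}$K condensate has $1.3\times10^5$ atoms, a trap frequency of 75 Hz, and $E_{\rm trap}=1\ \mu$K. These values are tabulated for somewhat larger $a$, and we assume that they also apply at the peak at $30.4\,a_0$. They give $\tau_A=0.100$, $Y_0=1.12$, $\tau_1=0.336$, and $\nu=10.2$, so $\langle N_{\rm lost}\rangle<4.7$. The universal binding energy is unreliable at such a small $a$, but even if $E_d$ were four times smaller, the bound would be below 8.3. Both values are well below the value of about 13 invoked in Ref. [3]. Higher partial waves lie outside the model. The $^7$Li condensate of Ref. [4] and the $^{39}$K thermal gas are too opaque for Eq. (22) to apply.

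We have shown that the avalanche model of Refs. [8,9] does produce a narrow loss peak at the atom-dimer resonance, and we have derived its limiting line shape for clouds with $\tau_A<\ln2$. The peak comes from dimers that stop inside the cloud, and it becomes sharp only when both $\eta_*$ and $E_{\rm trap}/E_d$ are extremely small. For denser clouds we have bounded the slope of the loss, but their limiting line shape remains open. For the two thin clouds in which narrow peaks were reported, unitarity limits the enhancement to a factor of less than 1.6 with universal 2-body parameters. No correction to the S-wave atom-dimer amplitude can raise that limit.

---

[1] E. Braaten and H.-W. Hammer, Phys. Rept. **428**, 259 (2006).

[2] V. Efimov, Phys. Lett. **33B**, 563 (1970).

[3] M. Zaccanti et al., Nature Physics **5**, 586 (2009).

[4] S.E. Pollack, D. Dries, and R.G. Hulet, Science **326**, 1683 (2009).

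[5] O. Machtey, Z. Shotan, N. Gross, and L. Khaykovich, arXiv:1201.2396.

[6] J. Schuster et al., Phys. Rev. Lett. **87**, 170404 (2001).

[7] O. Machtey, D.A. Kessler, and L. Khaykovich, Phys. Rev. Lett. **108**, 130403 (2012).

[8] C. Langmack, D.H. Smith, and E. Braaten, arXiv:1205.2683.

[9] C. Langmack, D.H. Smith, and E. Braaten, arXiv:1209.4912.

[10] C. Langmack, D.H. Smith, and E. Braaten, arXiv:1302.5925.

[11] M.-G. Hu et al., arXiv:1405.4915.

[12] A. Zenesini et al., arXiv:1406.3443.

[13] S. Glasstone and M.C. Edlund, *The Elements of Nuclear Reactor Theory* (Van Nostrand, 1952).

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Secs. XII.2 and XIII.1.

[15] H. Egger and M. Schlottbom, arXiv:1309.6880.

[16] G.G. Lorentz, Amer. Math. Monthly **60**, 176 (1953).
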